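\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\L{{\mathcal L}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof that little-\MakeLowercase{o} spaces are M-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 46B04, 46B10, 46B25.}

\begin{abstract}
Perfekt proved that a Banach space $M_0$ given by a little-$o$ condition is, under a natural approximation hypothesis, an M-ideal in its big-$O$ companion $M$, and that $M$ is its bidual. We deduce both facts from one elementary inequality for functionals on $M$. The proof is self-contained. It needs no vector measures, no intersection properties of balls, and no gliding hump or averaging construction.
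\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a short proof of Perfekt's theorem \cite{Perf17} that spaces defined by little-$o$ conditions are M-embedded. The theorem concerns a general class of pairs $(M_0,M)$ modelled on $(c_0,\ell^\infty)$, among them $(VMO,BMO)$ and the little and big Bloch and H\"older spaces. M-ideals go back to Alfsen and Effros \cite{AE}, and the standard reference is \cite{HWW}.

We know of two earlier proofs. The original one represents functionals by vector measures, and takes from \cite{Perf13} both the identification $M_0^{**}\simeq M$ and a comparison of two decompositions of a functional. The simpler one, and the work closest to ours, is due to Werner \cite{Werner}, who removed the measure theory and weakened the hypotheses. He relies on the characterization of M-ideals by the 3-ball property, which he verifies by choosing compact sets and approximants inductively and estimating an average of the approximants. A second inductive construction, of disjointly supported functions, gives the density statement needed for biduality.

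Here the 3-ball theorem and both constructions are replaced by the inequality
\begin{equation}\label{eq:intro}
\norm{m|_{M_0}}+\dist(m,N)\leq\norm{m},\qquad m\in M^*,
\end{equation}
where $N$ is the closed subspace generated by the functionals that are continuous on an ambient reflexive space. The inequality follows from the Hahn--Banach theorem by cutting the index set in two. It forces a nearly best approximation to $m$ from $N$ to nearly agree with $m$ on $M_0$. This produces the L-projection directly, and the density statement comes with it.

Several ingredients are borrowed. Separating a compact set from its complement is the usual first step in this subject; see \cite[Section III.1]{HWW} and \cite{Werner92}. The use of uniform boundedness on compact sets, and the passage from density to biduality, are in substance those of \cite{Perf13} and \cite{Werner}. Inequality \eqref{eq:intro} is a dual relative of property $(m_\infty)$ of Kalton and Werner \cite{KW}. Our contribution is the observation that this inequality suffices.

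We now describe the setting. Let $X$ and $Y$ be real or complex Banach spaces, with $X$ reflexive. Let $\L$ be a set of bounded operators from $X$ to $Y$, carrying a topology for which $L\mapsto Lx$ is continuous for each $x\in X$. Put
\begin{align*}
M&=\Big\{x\in X \,:\, \norm{x}_M:=\sup_{L\in\L}\norm{Lx}_Y<\infty\Big\},\\
M_0&=\Big\{x\in M \,:\, \varlimsup_{L\to\infty}\norm{Lx}_Y=0\Big\},
\end{align*}
where $L\to\infty$ means that $L$ leaves every compact subset of $\L$. We suppose that $(M,\norm{\cdot}_M)$ is a Banach space whose inclusion into $X$ is continuous. Then $M_0$ is a closed subspace of $M$. In \cite{Perf17} it is also required that $X$ be separable, that $M$ be dense in $X$, and that $\L$ be Hausdorff, locally compact and $\sigma$-compact. We shall not need these conditions. The approximation hypothesis is the same as in \cite{Perf17}.

\begin{assumption}\label{as}
Each $x\in M$ is the weak limit in $X$ of a sequence $(x_n)$ in $M_0$ with $\norm{x_n}_M\leq\norm{x}_M$ for all $n$.
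\end{assumption}

Let $J\colon X^*\to M_0^*$ be the restriction map, and let $I=J^*\colon M_0^{**}\to X^{**}=X$. Note that $I$ is the identity on $M_0$.

\begin{theorem}[Perfekt]\label{thm:main}
Under Assumption \ref{as}, $M_0$ is an M-ideal in $M$, and $I$ is an isometric isomorphism of $M_0^{**}$ onto $M$. In particular, $M_0$ is M-embedded.
\end{theorem}

The distance formula of \cite{Perf13} follows in a few more lines.

\begin{corollary}\label{cor:dist}
Under Assumption \ref{as}, every $x\in M$ satisfies
\[
\dist(x,M_0)=\varlimsup_{L\to\infty}\norm{Lx}_Y .
\]
\end{corollary}

\begin{remark}
The distance is attained, because M-ideals are proximinal \cite[Proposition II.1.1]{HWW}. For the other consequences of Theorem \ref{thm:main}, such as properties (u) and (V) and uniqueness of preduals, see \cite{Perf17}.
\end{remark}

Section 2 fixes notation and records a form of the Hahn--Banach theorem. Section 3 proves \eqref{eq:intro}, the theorem and the corollary. The only results used without proof are the theorems of Hahn--Banach, Banach--Steinhaus, Banach--Alaoglu and Goldstine.

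\section{Definitions and preliminaries}

\subsection{The spaces $M_0$ and $M$}
The closed unit ball of a Banach space $Z$ is written $B_Z$. Let $N$ be the norm closure in $M^*$ of the subspace $\{x^*|_M : x^*\in X^*\}$. For $m\in M^*$ we write $\norm{m}$ for its norm, and set
\[
\norm{m}_0=\sup_{y\in B_{M_0}}|m(y)|,\qquad d(m)=\dist(m,N).
\]
Assumption \ref{as} implies that
\begin{equation}\label{eq:norming}
\norm{\varphi}=\norm{\varphi}_0,\qquad \varphi\in N.
\end{equation}
Indeed, if $\varphi=x^*|_M$ and $x\in B_M$, then $|\varphi(x)|=\lim_n|\varphi(x_n)|\leq\norm{\varphi}_0$. The identity extends to all of $N$ by continuity.

\subsection{M-ideals}
A closed subspace $Z_0$ of a Banach space $Z$ is an M-ideal if $Z^*=W\oplus_1 Z_0^\perp$ for some subspace $W$. This means that the sum is direct and that $\norm{\varphi+\psi}=\norm{\varphi}+\norm{\psi}$ for $\varphi\in W$ and $\psi\in Z_0^\perp$. The projection onto $Z_0^\perp$ along $W$ is then called an L-projection. A space is M-embedded if it is an M-ideal in its bidual.

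\subsection{Splitting a functional}
For compact $K\subset\L$, consider the seminorms
\[
p_K(x)=\sup_{L\in K}\norm{Lx}_Y,\qquad q_K(x)=\sup_{L\in\L\setminus K}\norm{Lx}_Y
\]
on $M$, with $\sup\emptyset=0$. By definition,
\[
\norm{x}_M=\max\{p_K(x),q_K(x)\},\qquad \varlimsup_{L\to\infty}\norm{Lx}_Y=\inf_K q_K(x).
\]
The next lemma is the familiar fact that the dual of a maximum norm is a sum norm.

\begin{lemma}\label{lem:split}
Let $m\in M^*$ and let $K\subset\L$ be compact. Then $m=\varphi+\rho$ with $\varphi\in N$ and $\rho\in M^*$, where
\[
|\varphi|\leq a\,p_K,\qquad |\rho|\leq b\,q_K,\qquad a+b\leq\norm{m}
\]
for some $a,b\geq0$. In particular, $d(m)\leq\norm{\rho}\leq b$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the functional $(x,x)\mapsto m(x)$ extends from the diagonal to a linear functional $(u,v)\mapsto\varphi(u)+\rho(v)$ on $M\times M$ such that
\[
|\varphi(u)+\rho(v)|\leq\norm{m}\max\{p_K(u),q_K(v)\}.
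\]
Let $a=\sup_{p_K(u)\leq1}|\varphi(u)|$ and $b=\sup_{q_K(v)\leq1}|\rho(v)|$. Multiplying $u$ and $v$ by unimodular scalars shows that $a+b\leq\norm{m}$.

For each $x\in X$ the set $\{Lx: L\in K\}$ is compact, so $\sup_{L\in K}\norm{L}<\infty$ by the Banach--Steinhaus theorem. Thus $p_K$, and with it $\varphi$, is bounded by a multiple of $\norm{\cdot}_X$. Hence $\varphi$ extends to an element of $X^*$, and $\varphi\in N$.
\end{proof}

\section{Proof of the main theorem}
We start with inequality \eqref{eq:intro}, which does not depend on Assumption \ref{as}.

\begin{lemma}\label{lem:key}
For every $m\in M^*$ we have $\norm{m}_0+d(m)\leq\norm{m}$.
\end{lemma}

\begin{proof}
Let $y\in B_{M_0}$. For each compact $K\subset\L$, Lemma \ref{lem:split} gives
\[
|m(y)|+d(m)\leq a+b\,q_K(y)+b\leq\norm{m}\big(1+q_K(y)\big).
\]
Since $\inf_K q_K(y)=0$, it follows that $|m(y)|+d(m)\leq\norm{m}$. Now take the supremum over $y$.
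\end{proof}

We prove the theorem in the following more explicit form.

\begin{restated}
Under Assumption \ref{as}, $M^*=N\oplus_1M_0^\perp$, and $I$ maps $M_0^{**}$ isometrically onto $M$. Under this identification, the decomposition of $M^*$ becomes
\[
M_0^{***}=M_0^*\oplus_1M_0^\perp .
\]
\end{restated}

\begin{proof}
Let $m\in M^*$, and choose $\varphi_n\in N$ with $\norm{m-\varphi_n}\to d(m)$. Since $d(m-\varphi_n)=d(m)$, Lemma \ref{lem:key} applied to $m-\varphi_n$ yields
\[
\norm{m-\varphi_n}_0\leq\norm{m-\varphi_n}-d(m)\longrightarrow0 .
\]
So $(\varphi_n)$ is Cauchy for $\norm{\cdot}_0$, and by \eqref{eq:norming} it converges in norm to some $\varphi\in N$. Put $\psi=m-\varphi$. Then
\[
\psi\in M_0^\perp,\qquad \norm{\psi}=d(m),\qquad \norm{\varphi}=\norm{\varphi}_0=\norm{m}_0 .
\]
Lemma \ref{lem:key}, applied to $m$ itself, now reads $\norm{\varphi}+\norm{\psi}\leq\norm{m}$. The reverse inequality is the triangle inequality, and $N\cap M_0^\perp=\{0\}$ by \eqref{eq:norming}. Therefore $M^*=N\oplus_1M_0^\perp$, and $M_0$ is an M-ideal in $M$.

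Next we identify the bidual. Every element of $M_0^*$ extends to $M$, so by the decomposition just obtained it is the restriction of an element of $N$. Hence $J$ has dense range, and $I=J^*$ is injective. As $I$ is weak-star to weak continuous, the theorems of Banach--Alaoglu and Goldstine show that $I(B_{M_0^{**}})$ is the weak closure of $B_{M_0}$ in $X$. This closure equals $B_M$: it contains $B_M$ by Assumption \ref{as}, and
\[
B_M=\bigcap_{L\in\L}\{x\in X:\norm{Lx}_Y\leq1\}
\]
is weakly closed. Thus the injective linear map $I$ takes $B_{M_0^{**}}$ onto $B_M$, so it is an isometry onto $M$.

Finally, the isometry $m\mapsto m\circ I$ of $M^*$ onto $M_0^{***}$ matches the two annihilators of $M_0$, since $I$ is the identity on $M_0$. It sends $x^*|_M$ to $Jx^*$, and so it maps $N$ onto $\overline{JX^*}=M_0^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
For $y\in M_0$ we have $q_K(x)\leq\norm{x-y}_M+q_K(y)$, whence $\inf_Kq_K(x)\leq\dist(x,M_0)$. Conversely, choose $\psi\in M_0^\perp$ with $\norm{\psi}\leq1$ and $\psi(x)=\dist(x,M_0)$. Since $M^*=N\oplus_1M_0^\perp$, we have $d(\psi)=\norm{\psi}$. Applying Lemma \ref{lem:split} to $\psi$ and any compact $K$, we get $a+b\leq\norm{\psi}=d(\psi)\leq b$. Hence $a=0$, and $\psi(x)\leq b\,q_K(x)\leq q_K(x)$.
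\end{proof}

\begin{remark}
Reflexivity was used only to identify the bidual, and the same argument gives Werner's more general M-ideal theorem \cite[Theorem 2.1]{Werner}. There $M$ is a closed subspace of $C_b(\Omega,Y)$, with $\Omega$ locally compact Hausdorff, $M_0=M\cap C_0(\Omega,Y)$, and $B_{M_0}$ is assumed dense in $B_M$ for uniform convergence on compact sets. Let $p_K$ and $q_K$ be the supremum seminorms over $K$ and $\Omega\setminus K$, and let $N$ be the norm closure of the space of functionals dominated by a multiple of some $p_K$. The density assumption gives \eqref{eq:norming}, and $\varphi\in N$ in Lemma \ref{lem:split} holds by definition. Lemma \ref{lem:key} and the first paragraph of the proof of Theorem \ref{thm:main} then apply unchanged.
\end{remark}

\end{document}
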